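# The topological centres of the bidual of the projective tensor product of $C^*$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be $C^*$-algebras, and let $E=A\otimes_\gamma B$ be their projective Banach space tensor product. By a theorem of Neufang, the topological centres of $E^{**}$ fill the whole bidual precisely when $A$ or $B$ has the Phillips property. We determine both centres for all separable $A$ and $B$. Each is the direct sum of a space of integral bilinear forms on $A^*\times B^*$ and a singular part, which is carried by certain irreducible representations containing the compact operators. If $A$ and $B$ are simple and non-elementary, the first centre consists of the integral forms that belong to the Haagerup tensor product $A^{op}\otimes_h B$. An example shows that the general description requires separability. Three further results hold without it. If $A$ and $B$ have the Dunford–Pettis property, both centres equal the space of all integral forms. The intersection of the centres equals $E$ only if $E$ is finite-dimensional. Finally, unless $E$ is Arens regular, $E^*/\mathrm{WAP}(E)$ contains $\ell_\infty$; so a separable $E$ is either Arens regular or extremely non-Arens regular.

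## 1. Introduction

Let $A$ and $B$ be $C^*$-algebras, and put $E=A\otimes_\gamma B$. The extent to which the two Arens products on $E^{**}$ agree is recorded by the topological centres $Z_1$ and $Z_2$, which lie between $E$ and $E^{**}$. The question of when $Z_1=E^{**}$, that is, when $E$ is Arens regular, goes back to Ljeskovac's 1981 thesis and was studied in [U], [LU] and [KR]. Neufang [N2] answered it: $E$ is Arens regular if and only if $A$ or $B$ has the Phillips property. (The preprint gives the characterization for $A=B$, the published version for all pairs.) For commutative $A$ he also identified the centre of $(A\otimes_\gamma A)^{**}$ with the extended Haagerup tensor product $A^{**}\otimes_{eh}A^{**}$, and deduced that it reduces to $A\otimes_\gamma A$ only in finite dimension. To our knowledge, the centres have not been computed in the irregular case for non-commutative algebras. We compute them for all separable ones.

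As in [KR] and [N2], we start from the non-commutative Grothendieck inequality. It writes every bilinear form as a sum of four forms, each built from a representation or an anti-representation of either algebra. We then use a gliding hump to construct a single form whose orbit accumulates at a prescribed family of forms. This idea is related to the factorization method of [N1] and to the automatic normality theorems of [HW] and [M], although we do not use those results. Glimm's lemma decides which families can be reached, and Phillips's lemma turns pointwise information into uniform estimates.

Section 2 collects the tools and splits each element of $E^{**}$ into an integral and a singular part. Section 3 treats algebras with the Dunford–Pettis property, extending Neufang's description of the centre. Section 4 contains the main result, Theorem 4.1. It also shows that this theorem fails for some non-separable algebras; we do not obtain a description covering all of them. In Section 5 we show, for arbitrary algebras, that $E$ is strongly Arens irregular only in finite dimension, and we strengthen the irregularity half of Neufang's theorem.

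## 2. Preliminaries

Throughout, $A$ and $B$ are non-zero, $M=A^{**}$ and $N=B^{**}$. Representations, and operators into Hilbert spaces, are extended normally to the bidual. The central support of a representation $\pi$ is denoted by $z_\pi$. We identify $E^*$ with the bounded bilinear forms on $A\times B$, and write $\mathcal F=A^*\otimes B^*$ for the forms of finite rank.

We use the following known results. For the first, see [N2, Section 2], [Ha] and [CI].

**Theorem 2.1.**

(i) *$A$ has the Phillips property if and only if $A^*$ has the Schur property, if and only if $M$ is a direct sum of matrix algebras.*

(ii) *$A$ has the Dunford–Pettis property (DPP) if and only if all its irreducible representations are finite-dimensional, if and only if $M$ is finite of type I.*

**Theorem 2.2.**

(i) (Pisier, Haagerup [H]) *For $m\in E^*$ there are states $\varphi_i$ on $A$ and $\psi_i$ on $B$ with*
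$$|m(a,b)|^2\le\|m\|^2\big(\varphi_1(a^*a)+\varphi_2(aa^*)\big)\big(\psi_1(b^*b)+\psi_2(bb^*)\big).$$

(ii) (Glimm [D, Lemma II.5.1]) *A state on a separable $C^*$-algebra $C\subseteq B(H)$ which vanishes on $C\cap\mathcal K(H)$ is the pointwise limit of the vector states of a weakly null sequence of unit vectors.*

(iii) (Phillips) *If $\mu_j\in\ell_\infty^*$ and $\mu_j(1_S)\to0$ for all $S\subseteq\mathbb N$, then $\sum_i|\mu_j(\delta_i)|\to0$.*

For operators $U:A\to H$ and $V:B\to K$ into Hilbert spaces and a bounded bilinear form $\beta$ on $H\times K$, let $\beta(U,V)$ be the form $(a,b)\mapsto\beta(Ua,Vb)$. Put
$$W(U,V)=\{\beta(U,V):\|\beta\|\le1\},\qquad U_c=U(\,\cdot\,c)\quad(c\in M).$$
The set $W(U,V)$ is $w^*$-compact and absolutely convex, and its members of finite rank are $w^*$-dense in it. We fix some terminology.

- A *column* is a map $Ua=\pi(a)\xi$, where $\pi$ is a representation with cyclic vector $\xi$.
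- A *row* is a column of $A^{op}$. Then $\pi$ is anti-multiplicative, and $U_c=\pi(c)U$.
- A row or column is *weakly mixing* if $\pi$ has no non-zero finite-dimensional subrepresentation.
- A functional on $A$ is *weakly mixing* if it vanishes on the finite-dimensional summands of $M$. It then equals $\langle U\,\cdot,e\rangle$, with $\|e\|\le1$, for some weakly mixing column $U$, and also for some weakly mixing row.

Every row or column is a weakly mixing one plus a norm convergent sum of ones with finite-dimensional $\pi$. By Theorem 2.2(i), every $m\in E^*$ is a sum of four forms $\beta(U,V)$ in which each of $U,V$ is a row or a column. In particular, $m$ extends to a separately normal form on $M\times N$, and $M\otimes N\subseteq E^{**}$.

The first Arens product is given by
$$(X\Box Y)(m)=X(Y\Box m),\qquad (Y\Box m)(a,b)=Y\big(m(a\,\cdot,b\,\cdot)\big).$$
The first topological centre $Z_1$ consists of those $X$ for which $Y\mapsto X\Box Y$ is $w^*$-continuous. The second, $Z_2$, is the first centre for $A^{op}\otimes_\gamma B^{op}$. A subscript 2 will always indicate this passage to opposite algebras, which exchanges rows and columns.

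Put $m_{c,d}=(c\otimes d)\Box m=m(\,\cdot\,c,\,\cdot\,d)$. The *orbit* $O(m)$ is the set of all $m_{c,d}$ with contractions $c\in M$, $d\in N$. The forms with relatively weakly compact orbit constitute the closed subspace $\mathrm{WAP}(E)$, and $E$ is Arens regular if and only if $\mathrm{WAP}(E)=E^*$. We note:

$$\beta(U,V)\in\mathrm{WAP}(E)\ \text{ if $U$ is a row or column with finite-dimensional }\pi.\tag{2.1}$$

Indeed, this form is a finite sum of forms $\omega\otimes\omega'$, where the functionals $\omega(\cdot\,c)$ stay in a finite-dimensional space and the $\omega'(\cdot\,d)$ stay in a weakly compact set.

Write $\operatorname{ac}G$ for the $w^*$-closed absolutely convex hull of a bounded set $G\subseteq E^*$. We call $G$ *admissible* for $X\in E^{**}$ if $X$ is $w^*$-continuous on $\operatorname{ac}G$. The next lemma consists of standard arguments; part (iv) follows the proof of Rainwater's theorem.

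**Lemma 2.3.** *Fix $X\in E^{**}$, and let $G\subseteq E^*$ be bounded.*

(i) *$G$ is admissible if and only if some net in $E$ converges to $X$ both $w^*$ and uniformly on $G$. The net may be taken bounded by $\|X\|$.*

(ii) *Admissibility passes to subsets, multiples, finite unions and finite sums. Relatively weakly compact sets are admissible. If $G$ lies within norm distance $\varepsilon$ of an admissible set for every $\varepsilon>0$, then $G$ is admissible.*

(iii) *$X\in Z_1$ if and only if all orbits are admissible.*

(iv) *Let $E$ be separable, let $G_1,G_2,\dots$ be admissible, and let $F$ be the norm closed span of $\bigcup_n\operatorname{ac}G_n$. Suppose that every sequence in $G$ has a subsequence $(w_j)$ with a $w^*$-limit $w\in F$ such that $X(w_j)\to X(w)$. Then $G$ is admissible.*

*Proof.* (i) Let $G$ be admissible, and take $x_i\to X$ in the $w^*$-topology, with $x_i\in E$ and $\|x_i\|\le\|X\|$. Every probability measure on $\operatorname{ac}G$ has a barycentre, so $x_i\to X$ weakly in $C(\operatorname{ac}G)$. Now apply Mazur's theorem. Conversely, a net as in (i) is uniformly Cauchy on $\operatorname{ac}G$, and its limit there is $X$.

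(ii) A continuous surjection between compact Hausdorff spaces is a quotient map. This gives the claim for sums, hence for unions. The other claims follow from Krein's theorem and (i).

(iii) The map $Y\mapsto Y\Box m$ is a continuous surjection of the unit ball of $E^{**}$ onto $\operatorname{ac}O(m)$. A linear functional is $w^*$-continuous as soon as it is so on that ball.

(iv) The $w^*$-closure $\overline G$ is compact and metrizable. The hypothesis shows that $\overline G\subseteq F$ and that $X$ is continuous on $\overline G$. Given a finite set $G_0\subseteq E^*$, choose a bounded sequence $x_n\in E$ with $|X-x_n|\le1/n$ on $\operatorname{ac}(G_0\cup\dots\cup G_n)$. It converges to $X$ pointwise on $F\cup G_0$, hence weakly in $C(\overline G\cup G_0)$. Mazur's theorem and (i) finish the proof. ∎

We next decompose $E^{**}$; see [R] for the facts on tensor norms. The norm of $\mathcal F$ is the injective one. So the restriction of $X\in E^{**}$ to $\mathcal F$ is an integral form, given by a measure on the product of the unit balls of $M$ and $N$. By dominated convergence,
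$$X(\omega_j\otimes\omega_j')\to0\quad\text{if $\omega_j\to0$ weakly and $(\omega'_j)$ is bounded.}\tag{2.2}$$

Let $U:A\to H$ be an operator. Since $(H^*\otimes_\varepsilon B^*)^*=H\otimes_\gamma N$, there is a unique $X_U\in H\otimes_\gamma N$ with $X(\mu(U\cdot,\cdot))=\mu(X_U)$ for all bilinear forms $\mu$ of finite rank on $H\times B$. For an arbitrary bounded $\mu$, extended normally in its second variable, define
$$X^\circ(\mu(U\cdot,\cdot))=\mu(X_U).$$
This is a well-defined linear functional on $E^*$. Indeed, $X_{RU}=(R\otimes\mathrm{id})X_U$ for any operator $R$ between Hilbert spaces, and two maps $U,U'$ both factor through $U\oplus U'$, regarded as a map into the closure of its range.

For $V:B\to K$, put $X_{U,V}=(\mathrm{id}\otimes V)X_U\in H\otimes_\gamma K$. This is the unique tensor representing $\beta\mapsto X(\beta(U,V))$ on the forms of finite rank, and
$$X^\circ(\beta(U,V))=\beta(X_{U,V})\quad\text{for all }\beta.\tag{2.3}$$
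Hence the construction is symmetric in $A$ and $B$, and $\|X^\circ\|\le2\|X\|$ by Theorem 2.2(i).

The map $X\mapsto X^\circ$ is a projection with kernel $\mathcal F^\perp$. We call the elements of its range $\mathcal I$ *integral* and those of its kernel *singular*, and we put $X^s=X-X^\circ$. The space $\mathcal I$ contains $E$ and $M\otimes N$, and restriction identifies it with the space of integral forms on $A^*\times B^*$. By (2.3), every $W(U,V)$ is admissible for every integral $X$.

For columns $U=\pi(\cdot)\xi$ and $V=\sigma(\cdot)\eta$ we define a seminorm on $\mathcal I$ by
$$p_{U,V}(X)=\sup_{\|c\|,\|d\|\le1}\|X_{U_c,V_d}\|_{H\otimes_\gamma K}.$$
Thus
$$p_{U,V}\Big(\sum_k a_k\otimes b_k\Big)=\sup_{\|c\|,\|d\|\le1}\Big\|\sum_k\pi(a_kc)\xi\otimes\sigma(b_kd)\eta\Big\|_\gamma .$$
Let $\mathcal I_1$ be the space of those $X\in\mathcal I$ to which some net in $A\otimes B$ converges both $w^*$ and in $p_{U,V}$ for all weakly mixing columns $U,V$. By Lemma 2.3, this says exactly that the sets
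$$W^\sharp(U,V)=\bigcup_{\|c\|,\|d\|\le1}W(U_c,V_d)$$
are admissible for all such $U,V$. We also put $C(V)=\{\langle V_d\,\cdot,f\rangle:\|d\|,\|f\|\le1\}\subseteq B^*$.

**Lemma 2.4.** *Let $X$ be integral, $U:A\to H$ an operator and $V$ a column. If $\omega\otimes C(V)$ is admissible for every $\omega\in U^*(H^*)$, then so is $\bigcup_{\|d\|\le1}W(U,V_d)$.*

*Proof.* Let $D$ be the set of forms $\mu$ on $H\times B$ with $\mu(h,\cdot)\in\operatorname{ac}C(V)$ whenever $\|h\|\le1$. It is $w^*$-compact and absolutely convex, and its image under $\mu\mapsto\mu(U\cdot,\cdot)$ contains the set in question. Along the finite rank projections $P$ we have $(P\otimes\mathrm{id})X_U\to X_U$ in norm. So $\mu\mapsto\mu(X_U)$ is a uniform limit on $D$ of finite sums $\sum_kX(\langle U\cdot,e_k\rangle\otimes\mu(e_k,\cdot))$, which are continuous by hypothesis. Hence $X$ is continuous on the image of $D$. ∎

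**Theorem 2.5.** *For arbitrary $A$ and $B$ we have $\mathcal I_1\subseteq Z_1$.*

*Proof.* Let $X\in\mathcal I_1$. The forms with admissible orbit constitute a closed subspace. By (2.1), it suffices to consider $m=\beta(U,V)$ with $\|\beta\|\le1$ and weakly mixing $U,V$. For two rows, $O(m)\subseteq W(U,V)$. For two columns, $O(m)\subseteq W^\sharp(U,V)$.

If $U$ is a row and $V$ a column, then $O(m)\subseteq\bigcup_dW(U,V_d)$. Each $\omega\in U^*(H^*)$ is weakly mixing, so $\omega\otimes C(V)\subseteq W^\sharp(U',V)$ for a weakly mixing column $U'$. Thus Lemma 2.4 applies. The remaining case is symmetric. ∎

## 3. The case of algebras with the Dunford–Pettis property

Let $A$ have the DPP. Call $U$ *tracial* if it is the map $a\mapsto za\in L^2(zM,\tau)$, where $zM=M_n(L^\infty(\Omega))$ is a summand of $M$ with its natural trace $\tau$, and $\Omega$ is a point or an infinite product $\{\pm1\}^I$ with Haar measure. Such a map is both a row and a column.

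Every row or column of $A$ is a norm limit of finite sums of operators $RU$, with $U$ tracial and $R$ bounded. To see this, realize its positive functional by a vector in $L^2(\pi(M),\tau)$, for a faithful normal finite trace $\tau$. Approximate this vector by elements of $\pi(M)$, and split $\pi(M)$ by the type decomposition and Maharam's theorem.

**Theorem 3.1.** *If $A$ and $B$ have the DPP, then $Z_1=Z_2=\mathcal I$.*

*Proof.* The forms $\beta(U,V)$ with tracial $U,V$ span a dense subspace of $E^*$. As tracial maps are rows, the orbits of these forms are admissible for every integral element. So $\mathcal I\subseteq Z_1$, and it remains to show that a singular $X\in Z_1$ vanishes on these forms.

Passing to matrix entries, we may assume that $U$ and $V$ take values in $L^2(\{\pm1\}^I)$ and $L^2(\{\pm1\}^J)$, and are module maps over the centres. We may also assume that $I$ and $J$ are infinite, since otherwise the form has finite rank. Let $\kappa=\min(|I|,|J|)$.

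The form $\beta$ has rank at most $\kappa$, so on each side it is supported by the functions of at most $\kappa$ coordinates. It is therefore the $w^*$-limit of a directed family of at most $\kappa$ compressions $\beta_F$. Here $F=(F',F'')$ is a pair of finite sets of coordinates, and $\beta_F$ is the compression to the functions of these coordinates. List these pairs as $(F_\alpha)_{\alpha<\kappa}$, each infinitely often. Choose recursively distinct $i_\alpha\in I\setminus\bigcup_{\alpha'\le\alpha}F'_{\alpha'}$, and likewise $j_\alpha\in J$. Let $r_\alpha,s_\alpha$ be the corresponding coordinate functions.

The blocks $r_\alpha L^2(\{\pm1\}^{F'_\alpha})$ are spanned by disjoint finite sets of characters, and the same holds on the other side. Hence
$$\tilde\beta=\sum_\alpha\beta_{F_\alpha}(r_\alpha\,\cdot,s_\alpha\,\cdot)$$
is bounded. Fix a character $\chi$. If $r_\alpha\chi$ lies in a block of index $\alpha'\ne\alpha$, then $\chi$ involves the coordinate $i_{\alpha'}$. There are only finitely many such $\alpha'$, and each block contains finitely many characters, so this happens for only finitely many $\alpha$.

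Consequently $\tilde\beta(r_\alpha\cdot,s_\alpha\cdot)\to\beta_F$ in the $w^*$-topology along any sequence of distinct $\alpha$ with $F_\alpha=F$. The $w^*$-closure of $O(\tilde\beta(U,V))$ thus contains every $\beta_F(U,V)$, and also their limit $\beta(U,V)$. Since $X$ is continuous on this closure and vanishes on $\mathcal F$, we get $X(\beta(U,V))=0$. The same argument applies to the opposite algebras. ∎

**Remark 3.2.** For commutative algebras, Grothendieck's inequality identifies $\mathcal I$ with $(A^*\otimes_hB^*)^*=M\otimes_{eh}N$. So Theorem 3.1 contains the description of the centre given in [N2].

## 4. The case of separable $C^*$-algebras

Except in Example 4.5, $A$ and $B$ are separable in this section.

Call an irreducible representation $\pi$ *exceptional* if it is infinite-dimensional, its range contains $\mathcal K(H_\pi)$, and its kernel is minimal among the primitive ideals. Call a column *ordinary* if its representation has no exceptional subrepresentation, and call every row ordinary. Let $\mathcal R\subseteq E^*$ be the norm closed span of the forms $\beta(U,V)$ with $U$ and $V$ ordinary; note that $\mathcal F\subseteq\mathcal R$.

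Let $\mathcal S_1$ be the space of all $X\in\mathcal R^\perp$ such that, for every $m\in E^*$, the function $(c,d)\mapsto X(m_{c,d})$ is jointly $w^*$-continuous on the product of the unit balls of $M$ and $N$. Our main result is the following.

**Theorem 4.1.** *For all separable $C^*$-algebras $A$ and $B$,*
$$Z_1=\mathcal I_1\oplus\mathcal S_1\qquad\text{and}\qquad Z_2=\mathcal I_2\oplus\mathcal S_2 .$$

**Corollary 4.2.** *If neither algebra has an exceptional representation, then $Z_1=\mathcal I_1$ and $Z_2=\mathcal I_2$. In all cases, $Z_1\cap Z_2=\mathcal I_1\cap\mathcal I_2$.*

*Proof.* In the first case $\mathcal R=E^*$. For the second claim, let $X\in\mathcal S_1\cap\mathcal S_2$. Then $X$ annihilates the forms given by two rows or by two columns.

Consider $m=\beta(U,V)$ with a column $U$ and a row $V=\sigma(\cdot)\eta$; the other mixed case is symmetric. If $V$ is an ordinary column of $B^{op}$, then $X(m)=0$ because $X\in\mathcal S_2$. So we may assume that $\sigma$ is irreducible. Choose contractions $d_n\to1$ in the $w^*$-topology of $N$ with $\sigma(d_n)$ of finite rank. Then $m_{1,d_n}\in\mathcal F$, and $X(m)=\lim_nX(m_{1,d_n})=0$. ∎

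The next corollary covers, in particular, all separable simple algebras that are not isomorphic to some $\mathcal K(H)$.

**Corollary 4.3.** *Suppose that each of $A$ and $B$ has a faithful irreducible representation whose range contains no non-zero compact operator. Then, as spaces of bilinear forms on $A^*\times B^*$,*
$$Z_1=\mathcal I\cap(A^{op}\otimes_hB),\qquad Z_2=\mathcal I\cap(A\otimes_hB^{op}).$$
*Thus $Z_1$ consists of the integral forms that can be written as $\sum_k a_k\otimes b_k$, with $a_k\in A$ and $b_k\in B$, where $\sum a_k^*a_k$ and $\sum b_k^*b_k$ converge in norm.*

*Proof.* An exceptional representation would be faithful, and all faithful irreducible representations would then be equivalent to it. So there is none, and $Z_1=\mathcal I_1$.

The unit ball $D$ of $(A^{op}\otimes_hB)^*$ is the union of the sets $W(U',V')$, where $U',V'$ are the columns of states; see [BL]. Every $W^\sharp(U,V)$ lies in a multiple of $D$. If $U,V$ come from unit vectors in the given representations, then $D$ lies in the $w^*$-closure of $W^\sharp(U,V)$, by the Glimm argument in Lemma 4.9 below. Hence an integral $X$ belongs to $\mathcal I_1$ if and only if $D$ is admissible.

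By Lemma 2.3(i), this means that $X$ agrees on $D$ with some $u\in A^{op}\otimes_hB$. It suffices that they agree on $\mathcal F$, since both are continuous on each $W(U',V')$. ∎

**Example 4.4.** The singular part does occur. Let $A=B=\mathcal K(\ell_2)$, and let $X$ be a $w^*$-cluster point of $(e_{j1}\otimes e_{j1})$. The only non-zero ordinary maps are rows, and $\|Ue_{j1}\|\to0$ for every row $U$. So $X$ annihilates every form $\beta(U,V)$ involving a row. For two columns and $m=\beta(U,V)$,
$$|X(m_{c,d})|\le\|\beta\|\,\|U(e_{11}c)\|\,\|V(e_{11}d)\|,$$
and $c\mapsto U(e_{11}c)$ is $w^*$-norm continuous on the unit ball. Thus $X\in\mathcal S_1$. Its value at $m(a,b)=\sum_ka_{k1}b_{k1}$ is $1$. A similar cluster point was used in [GS] for the Hilbert–Schmidt class.

**Example 4.5.** Theorem 4.1 fails without separability. Let $A$ be the algebra of operators of separable range on $\ell_2(\omega_1)$, let $B=C[0,1]$, and let $X=1\otimes1\in M\otimes N$. The projections $q_\alpha$ onto $\ell_2(\alpha)$, $\alpha<\omega_1$, form an approximate unit of $A$. As $B$ is separable and $\omega_1$ has uncountable cofinality, each $m\in E^*$ satisfies $m(q_\alpha\,\cdot,\cdot)=m$ for large $\alpha$. So $q_\alpha\otimes1\to X$ both $w^*$ and uniformly on each orbit, and $X\in Z_1\cap\mathcal I$.

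Now let $U,V$ be given by a unit vector of $\ell_2(\omega_1)$ and by $1\in L^2[0,1]$. Finitely many elements of $A$ always annihilate a common unit vector. Hence $p_{U,V}(X-x)\ge1$ for all $x\in A\otimes B$, and $X\notin\mathcal I_1$.

We turn to the proof of Theorem 4.1; it suffices to treat $Z_1$. For a cyclic $\pi$, the unit ball of $z_\pi M$ is $w^*$-metrizable. In expressions $U_c$ we may replace $c$ by $z_\pi c$, and we do so whenever we use this metrizability. If $\pi$ is weakly mixing, then $z_\pi M$ contains a unital copy of $L^\infty(\mathbb T)$, hence a unitary $u$ whose powers $u^j$ are $w^*$-null.

The first step explains the role of the exceptional representations.

**Lemma 4.6.** *If $Y$ is singular, then $Y\Box m\in\mathcal R$ for all $m\in E^*$.*

*Proof.* Let $m=\beta(U,V)$, where $U,V$ are rows or columns and $\|\beta\|,\|Y\|\le1$. Put $w=Y\Box m\in\operatorname{ac}O(m)$. For a column $U=\pi(\cdot)\xi$, let $S_U$ be the $w^*$-closed convex hull of the functionals $\langle\pi(c^*\cdot c)\xi,\xi\rangle$, where $c$ runs through the unit ball of $A$.

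By the Cauchy–Schwarz inequality and compactness, $|w(a,b)|\le\|U'a\|\|V'b\|$. Here $U'=U$ if $U$ is a row, $U'$ is the column of some $\varphi\in S_U$ if $U$ is a column, and similarly for $V'$. So $w\in W(U',V')$.

It now suffices to show that $w(z_0\,\cdot,\cdot)=0$ whenever $U$ is a column and $z_0$ is the central support of an exceptional $\pi_0$. The same then holds for $B$, and the exceptional summands can be removed from $U'$ and $V'$. Splitting $U$, we may assume that $\pi(z_0)$ is $1$ or $0$.

Suppose that $\pi(z_0)=1$, and put $J=\pi_0^{-1}(\mathcal K(H_{\pi_0}))$. For $a\in J$, the operator $c\mapsto\pi(ac)\xi$ is compact. Thus $m(a\,\cdot,b\,\cdot)$ lies in the norm closure of $\mathcal F$, and $w(a,b)=0$. Since $z_0M\subseteq J^{**}$, the claim follows.

Suppose that $\pi(z_0)=0$. Let $p\le z_0$ be a minimal projection, supporting the pure state $\omega_0$. By [AK], separability provides a positive contraction $h\in A$ such that $\omega_0$ is the only state with value $1$ at $h$. Then $h^n\downarrow p$.

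Let $\pi=\int^\oplus\pi_t\,d\nu(t)$ be the central decomposition. Almost every $\pi_t$ is a factor representation, and so has primitive kernel. If $\|\pi_t(h)\|=1$, then $\omega_0$ vanishes on $\ker\pi_t$, so $\ker\pi_t\subseteq\ker\pi_0$. By minimality the kernels are equal. Then $\pi_t$ is a multiple of $\pi_0$, and $\pi_t(h^n)$ decreases to a non-zero projection. As $\pi(p)=0$, this happens only on a null set. Therefore every $\varphi\in S_U$ satisfies
$$\varphi(p)\le\varphi(h^n)\le\int\|\pi_t(h)\|^n\|\xi_t\|^2\,d\nu(t)\longrightarrow0 .$$
Since $z_0$ is a sum of minimal projections, $\varphi(z_0)=0$, and the claim follows. ∎

**Theorem 4.7.** *We have $\mathcal S_1\subseteq Z_1$.*

*Proof.* Let $X\in\mathcal S_1$ and $m=\beta(U,V)$. If $U$ and $V$ are rows, then $X$ vanishes on $\operatorname{ac}O(m)\subseteq\|\beta\|W(U,V)$. So assume, by symmetry, that $U=\pi(\cdot)\xi$ is a column. Put $n(c,d)=X(m_{c,d})$, a separately normal form. We show that $X(Y\Box m)=Y(n)$ for all $Y\in E^{**}$, which gives the required continuity.

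Let $Y$ be singular. The left side vanishes by Lemma 4.6. Factoring $n$ through a separable Hilbert space and truncating, we obtain a bounded sequence in $\mathcal F$ that converges to $n$ pointwise on $M\times N$. All these forms, including $n$, are continuous on the product of the unit balls. By dominated convergence the sequence converges weakly in $E^*$, so $Y(n)=0$.

Let $Y$ be integral, and write $Y_U=\sum_k\zeta_k\otimes d_k$ with $\sum\|\zeta_k\|\|d_k\|<\infty$. Define $\Phi:H\times N\to E^*$ by $\Phi(\zeta,d)=\beta(\pi(\cdot)\zeta,V_d)$, so that $\Phi(Uc,d)=m_{c,d}$. The definition of $Y^\circ$ gives $Y\Box m=\sum_k\Phi(\zeta_k,d_k)$, and the series converges in norm. The form $X\circ\Phi$ is normal in $d$ for $\zeta\in U(A)$, hence for all $\zeta$, and $n=(X\circ\Phi)(U\cdot,\cdot)$. Thus
$$Y(n)=\sum_kX(\Phi(\zeta_k,d_k))=X(Y\Box m).\qquad∎$$

For the converse, let $U,V$ be rows or columns. An *escaping sequence* for $(U,V)$ is a $w^*$-convergent sequence of forms $\beta_i(U_{c_i},V_{d_i})$, where $\|\beta_i\|\le1$ and $(c_i),(d_i)$ are $w^*$-null sequences of contractions. Let $L(U,V)$ be the set of limits of escaping sequences.

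**Lemma 4.8.** *Let $X\in E^{**}$. For each $j$, let an escaping sequence for $(U,V)$ with limit $w^j$ be given. One can choose from the $j$-th sequence a term $v_j=\beta_j(U_{c_j},V_{d_j})$ of index at least $j$, and find a linear map $t\mapsto m^t\in\|t\|W(U,V)$ on $\ell_\infty$, such that $(c_j)$ and $(d_j)$ are $w^*$-null and*

(a) *$m^t_{c_j,d_j}-t_jw^j\to0$ in the $w^*$-topology, for every $t\in\ell_\infty$;*

(b) *$X(m^{\delta_j}_{c_j,d_j})-X^\circ(v_j)\to0$.*

*Proof.* Along an escaping sequence, the functionals $\langle U_{c_i}\cdot,e\rangle$ are weakly null for each $e\in H$. By (2.2),
$$\|(P\otimes1)x_{U_{c_i},V_{d_i}}\|_\gamma\to0$$
for every $x\in E^{**}$ and every finite rank projection $P$. The same holds on the other side.

Let $(x_n)$ be dense in $E$. We choose recursively the terms $v_j$ and finite rank projections $P_j$ on $H$ and $Q_j$ on $K$, orthogonal to their predecessors, such that
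$$\big\|x_{U_{c_j},V_{d_j}}-(P_j\otimes Q_j)x_{U_{c_j},V_{d_j}}\big\|_\gamma<1/j\qquad(x\in\{X,x_1,\dots,x_j\}).$$
To do so, first take $v_j$ so far out in its sequence that the earlier projections act almost as zero on these tensors, and then truncate the tensors. We also arrange that $v_j$, $c_j$ and $d_j$ are within $1/j$ of $w^j$, $0$ and $0$, in fixed metrics for the $w^*$-topologies.

Put $\beta^t=\sum_jt_j\beta_j(P_j\cdot,Q_j\cdot)$ and $m^t=\beta^t(U,V)$. By orthogonality, $\|\beta^t\|\le\|t\|$. The displayed estimate gives $x_n(m^t_{c_j,d_j}-t_jv_j)\to0$ for each $n$, whence (a). Since $m^{\delta_j}_{c_j,d_j}$ has finite rank, the same estimate for $X$, together with (2.3), gives (b). ∎

Call an operator $U':A\to H'$ *recurrent through* a row or column $U$ if there is a $w^*$-null sequence of contractions $c_j$ with $\|U(ac_j)\|\to\|U'a\|$ for all $a\in A$.

**Lemma 4.9.** *If $U',V'$ are recurrent through $U,V$, then $W(U',V')\subseteq L(U,V)$. Every ordinary row or column is a norm convergent sum of recurrent operators and operators of finite rank.*

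*Proof.* Choose $a_i\in A$ such that $(U'a_i)$ is an orthonormal basis of the closure of $U'(A)$. By polarization, the vectors $U(a_ic_j)$ become orthonormal as $j\to\infty$. So there are contractions $R_j$ with $R_jU(a_ic_j)\to U'a_i$ for each $i$, and then $R_jU(ac_j)\to U'a$ for all $a\in A$. Choose $R'_j$ similarly for $V'$. If $\|\beta\|\le1$, then $\beta(R_jU_{c_j},R_j'V_{d_j})$ is an escaping sequence with limit $\beta(U',V')$.

A weakly mixing row is recurrent through itself, with $c_j=u^j$. So is a column for which $\pi(M)$ has diffuse centre, since $u$ can then be chosen central. It remains to treat a column $\pi(\cdot)\xi$ where $\pi$ is a factor representation that is not a multiple of a finite-dimensional or exceptional one.

There is an irreducible $\rho$ with $\rho^{-1}(\mathcal K(H_\rho))\subseteq\ker\pi$. If $\ker\pi$ is not minimal primitive, take $\ker\rho\subsetneq\ker\pi$; the non-zero ideal $\rho(\ker\pi)$ contains all the compact operators in $\rho(A)$. Otherwise take $\ker\rho=\ker\pi$. Then $\rho(A)$ contains no non-zero compact operator, for otherwise $\pi$ would be a multiple of $\rho$, and $\rho$ would be finite-dimensional or exceptional.

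By Glimm's lemma, there is a weakly null sequence $(\zeta_j)$ in $H_\rho$, with $\|\zeta_j\|=\|\xi\|$, such that $\|\rho(a)\zeta_j\|\to\|\pi(a)\xi\|$ for all $a\in A$. Fix any $\zeta$ of the same norm. Let $c_j$ be the rank one partial isometry in the summand $B(H_\rho)$ of $M$ that takes $\zeta$ to $\zeta_j$. These $c_j$ show that our column is recurrent through $\rho(\cdot)\zeta$. ∎

**Theorem 4.10.** *Let $X\in Z_1$. Then $X^s\in\mathcal R^\perp$. Moreover, every $L(U,V)$ is admissible for $X^\circ$, and $X^\circ(w_j)\to X^\circ(w)$ for every escaping sequence $w_j\to w$.*

*Proof.* Apply Lemma 4.8 to a list $(w^j)$ in which each member of a countable $w^*$-dense subset of $L(U,V)$ occurs infinitely often. Put $m=m^t$ for $t=(1,1,\dots)$. By (a), each of these members equals $Y\Box m$ for some cluster point $Y$ of $(c_j\otimes d_j)$, and such a $Y$ is singular. The singular elements of the unit ball form a $w^*$-compact absolutely convex set. Hence Lemma 4.6 gives
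$$\operatorname{ac}L(U,V)\subseteq\operatorname{ac}O(m)\cap\mathcal R.\tag{4.1}$$
In particular, $L(U,V)$ is admissible for $X$.

For recurrent $U',V'$, it follows from Lemma 4.9 that $X$ is continuous on $W(U',V')$. So is $X^\circ$, and the two agree on the forms of finite rank. Thus $X^s$ vanishes on $W(U',V')$, and by Lemma 4.9 it vanishes on $\mathcal R$. Now (4.1) shows that $L(U,V)$ is admissible for $X^\circ$.

Finally, let $w_j\to w$ be escaping. Apply Lemma 4.8 with this same sequence for every $j$, and define $\mu_j\in\ell_\infty^*$ by
$$\mu_j(t)=X(m^t_{c_j,d_j})-t_jX(w).$$
For $t=1_S$, the forms $m^t_{c_j,d_j}$ lie in the admissible set $O(m^t)$. They tend to $w$ along $S$ and to $0$ along its complement. Hence $\mu_j(1_S)\to0$, and Phillips's lemma yields $\mu_j(\delta_j)\to0$. By (b) and (4.1),
$$X^\circ(v_j)\to X(w)=X^\circ(w).$$
As the argument applies to every subsequence of $(w_j)$, the claim follows. ∎

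**Theorem 4.11.** *If $X\in Z_1$, then $X^\circ\in\mathcal I_1$.*

*Proof.* In this proof admissibility refers to $X^\circ$. Let $U=\pi(\cdot)\xi$ and $V=\sigma(\cdot)\eta$ be weakly mixing columns.

We first show that $\omega\otimes C(V)$ is admissible for every weakly mixing $\omega\in A^*$. Write $\omega=\langle U'\cdot,e\rangle$, with $\|e\|\le1$ and a weakly mixing row $U'=\pi'(\cdot)\xi'$. Then $\omega=\langle U'_{u^j}\cdot,\pi'(u^j)e\rangle$ for all $j$, where $u\in z_{\pi'}M$ is a unitary with $w^*$-null powers.

Given a sequence $\omega\otimes\langle V_{d_j}\cdot,f_j\rangle$ in our set, pass to a subsequence with $d_j\to d$ in the $w^*$-topology and $f_j\to f$ weakly. Put $d'_j=(d_j-d)/2$. The sequence splits as
$$\omega\otimes\langle V_d\,\cdot,f_j\rangle+2\,\omega\otimes\langle V_{d'_j}\cdot,f_j\rangle .$$
The first summand converges weakly in the norm separable space $\omega\otimes\sigma(N)_*$. Along a further subsequence, the second is twice an escaping sequence for $(U',V)$. By Theorem 4.10, we can apply Lemma 2.3(iv) with the set $L(U',V)$ and the singletons of a countable dense subset of $\omega\otimes\sigma(N)_*$. This proves the claim.

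By Lemma 2.4 and symmetry, the sets
$$G_c=\bigcup_{\|d'\|\le1}W(U_c,V_{d'}),\qquad G^d=\bigcup_{\|c'\|\le1}W(U_{c'},V_d)$$
are admissible for all contractions $c,d$. We have $\|U_c-U_{c'}\|\le\|\pi(c-c')\xi\|$, and $H$ is separable. So countably many of the sets $\operatorname{ac}G_c$ have the same norm closed span as all of them. The same holds for the $G^d$.

Now take a sequence $w_j=\beta_j(U_{c_j},V_{d_j})$ in $W^\sharp(U,V)$. Pass to a subsequence with $c_j\to c$ and $d_j\to d$, and put $c_j'=(c_j-c)/2$ and $d_j'=(d_j-d)/2$. Then
$$w_j=\beta_j(U_c,V_{d_j})+2\beta_j(U_{c'_j},V_d)+4\beta_j(U_{c'_j},V_{d'_j}).$$
We may assume that each of the three summands is $w^*$-convergent. The first lies in $G_c$, the second in $2G^d$, and the third is four times an escaping sequence. So $X^\circ$ passes to the limit along each of them. Apply Lemma 2.3(iv) with $L(U,V)$ and the countable families just chosen. It shows that $W^\sharp(U,V)$ is admissible. ∎

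*Proof of Theorem 4.1.* Theorems 2.5 and 4.7 give $\mathcal I_1\oplus\mathcal S_1\subseteq Z_1$. Conversely, let $X\in Z_1$. Then $X^\circ\in\mathcal I_1\subseteq Z_1$ by Theorem 4.11. So $X^s\in Z_1$, and $X^s\in\mathcal R^\perp$ by Theorem 4.10.

Let $c_i\to c$ and $d_i\to d$ be $w^*$-convergent nets of contractions. Along any subnet on which $c_i\otimes d_i$ has a $w^*$-limit $Y$, the element $Y-c\otimes d$ is singular. By Lemma 4.6,
$$X^s(m_{c_i,d_i})\to X^s(Y\Box m)=X^s(m_{c,d}).$$
Hence $X^s\in\mathcal S_1$. ∎

## 5. The case of general $C^*$-algebras

We now drop separability and consider the two extreme forms of irregularity. Following Dales and Lau, $E$ is *strongly Arens irregular* if $Z_1=Z_2=E$. Following Granirer, it is *extremely non-Arens regular* if some closed subspace of $E^*/\mathrm{WAP}(E)$ has $E^*$ as a quotient. See [FG] for both notions.

The first assertion of the next theorem, and the irregularity of $E$ in the remaining case, are due to Neufang [N2].

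**Theorem 5.1.** *If $A$ or $B$ has the Phillips property, then $E$ is Arens regular. Otherwise $E^*/\mathrm{WAP}(E)$ contains an isomorphic copy of $\ell_\infty$; if moreover $A$ and $B$ are separable, then $E$ is extremely non-Arens regular.*

*Proof.* An algebra with the Phillips property has no non-zero weakly mixing row or column. So the first assertion follows from (2.1).

Suppose that neither algebra has this property, and assume first that both are separable. Choose weakly mixing rows $U,V$ given by unit vectors, and unitaries $u,v$ with $w^*$-null powers in the corresponding summands of $M$ and $N$. The vectors $U(u^j)$ and $V(v^j)$ are weakly null and have norm one. Along a subsequence they are asymptotically orthonormal, so some $w\in W(U,V)$ satisfies $w(u^j,v^j)\to1$ along it. A cluster point $X$ of this subsequence of $(u^j\otimes v^j)$ is singular, with $\|X\|\le1$ and $X(w)=1$.

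Choose $w_n\in W(U,V)\cap\mathcal F$ converging $w^*$ to $w$. By Lemma 4.9, $w_n\in L(U,V)$. Let $j\mapsto(n(j),k(j))$ take each value in $\mathbb N^2$ infinitely often, and apply Lemma 4.8 with $w^j=w_{n(j)}$. For $s\in\ell_\infty$ put $Ts=m^t$, where $t_j=s_{k(j)}$.

Fix $k$. By Lemma 4.8(a), $s_kw_n=Y_n\Box Ts$ for some $Y_n$ in the unit ball of $E^{**}$. Let $Y$ be the $w^*$-limit of a subnet of $(Y_n)$. Then $X(Y_n\Box Ts)=0$, whereas $X(Y\Box Ts)=s_k$. For $m\in\mathrm{WAP}(E)$ we have $X(Y_n\Box m)\to X(Y\Box m)$ along the subnet. Hence $|s_k|\le2\|Ts-m\|$, and so
$$\tfrac12\|s\|\le\operatorname{dist}(Ts,\mathrm{WAP}(E))\le\|s\|.$$
As $E$ is separable, $E^*$ embeds in $\ell_\infty$. This proves extreme non-Arens regularity.

In general, take a normalized weakly null sequence in $A^*$, and elements of $A$ almost norming its terms. They generate a separable subalgebra $A_0$ whose dual fails the Schur property. Choose $B_0$ similarly, and carry out the construction for $A_0$ and $B_0$. The rows $U,V$ extend to contractions on $A,B$ with values in the same Hilbert spaces: extend the states and project. So the forms $Ts$ extend to $E$, linearly in $s$ and with norm at most $\|s\|$. Restriction to $A_0\otimes_\gamma B_0$ is contractive and preserves weak almost periodicity, so the lower bound persists. ∎

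**Theorem 5.2.** *We have $Z_1\cap Z_2=E$ if and only if $A$ and $B$ are finite-dimensional. In particular, an infinite-dimensional $E$ is never strongly Arens irregular.*

*Proof.* If both algebras are finite-dimensional, then $E=E^{**}$. If exactly one is, then $E$ is Arens regular and not reflexive. So let both be infinite-dimensional.

Suppose that one of them, say $A$, has the DPP. Take $x\in M\setminus A$ and $0\ne b\in B$, and let $(a_i)$ be a bounded net in $A$ converging strongly to $x$. Then $\sup_{\|c\|\le1}\|U((x-a_i)c)\|\to0$ for every tracial $U$, hence for every column. So $x\otimes b\in\mathcal I_1$, and likewise $x\otimes b\in\mathcal I_2$. By Theorem 2.5, it lies in $(Z_1\cap Z_2)\setminus E$.

Otherwise $A$ and $B$ have infinite-dimensional irreducible representations $\pi$ and $\sigma$. Apply functional calculus to a self-adjoint element whose image under $\pi$ has infinite spectrum. This gives mutually orthogonal positive contractions $h_{ik}\in A$ and unit vectors $e_{ik}$ with $\pi(h_{ik})e_{ik}=e_{ik}$, for $i\ge1$ and $0\le k\le4^i$. By Kadison's transitivity theorem there are contractions $t_{ik}\in A$ with $\pi(t_{ik})e_{i0}=e_{ik}$. Put $a_{ik}=h_{ik}t_{ik}h_{i0}$. Construct $b_{ik}\in B$ and unit vectors $f_{ik}$ in the same way, and set
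$$u_i=4^{-i}\sum_{k=1}^{4^i}a_{ik}\otimes b_{ik}^* .$$

The sum $\sum_{i=r}^su_i$ is the average of the tensors $a\otimes b$, where
$$a=\sum_{i=r}^s\epsilon_ia_{ik_i},\qquad b=\sum_{i=r}^s\epsilon_ib^*_{ik_i},$$
over all signs $\epsilon_i$ and all indices $1\le k_i\le4^i$. By orthogonality, $a^*a$ and $aa^*$ are dominated by $g_r=\sum_{i\ge r}\sum_{k\ge0}h_{ik}^2\in M$. Here $g_r\le1$ and $g_r\downarrow0$. The analogous statements hold for $b$. In particular, the partial sums of $\sum u_i$ have norm at most $1$.

Let $m=\beta(U,V)$, with $\|\beta\|\le1$ and rows or columns given by unit vectors. If $U=\rho(\cdot)\zeta$ is a row, then
$$\|U(ac)\|^2\le\langle\rho(g_r)\zeta,\zeta\rangle\to0$$
uniformly in the contraction $c$. So $\sum u_i$ converges uniformly on $O(m)$. The same holds if $V$ is a row. If both are columns, the Cauchy–Schwarz inequality gives
$$|m_{c,d}(u_i)|\le4^{-i}\Big\|\sum_ka_{ik}^*a_{ik}\Big\|^{1/2}\Big\|\sum_kb_{ik}b_{ik}^*\Big\|^{1/2}\le4^{-i}\cdot2^i\cdot1=2^{-i}.$$
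Thus $\sum u_i$ has a $w^*$-limit $X$, and $X\in Z_1$ by Lemma 2.3. For the opposite algebras the same estimates hold, with the factors $2^i$ and $1$ interchanged. So $X\in Z_2$ as well.

Finally, take $Ua=\pi(a)e_{i0}$ and $Vb=\overline{\sigma(b^*)f_{i0}}$, the latter with values in the conjugate Hilbert space. Then
$$X_{U,V}=4^{-i}\sum_{k=1}^{4^i}e_{ik}\otimes\overline{f_{ik}},$$
which has $4^i$ singular values equal to $4^{-i}$. If $x\in A\otimes B$ is a sum of $r$ elementary tensors, then $x_{U,V}$ has rank at most $r$. Hence $\|X-x\|\ge1-r4^{-i}$ for every $i$, and $\operatorname{dist}(X,E)\ge1$. ∎

**Remark 5.3.** If $A$ and $B$ are separable and neither has the DPP, then $Z_1\ne Z_2$. Indeed, replace $a_{ik}$ by $a_{ik}^*$ in the definition of $u_i$. The estimates above still give a limit $X\in Z_1$. Now take the rows $Ua=\overline{\pi(a^*)e_{10}}$ and $Vb=\overline{\sigma(b^*)f_{10}}$, regarded as columns of the opposite algebras. By irreducibility, contractions move $e_{10}$ and $f_{10}$ to every $e_{i0}$ and $f_{i0}$. The rank argument then gives $p_{U,V}(X^\circ-x)\ge1$ for all $x\in A\otimes B$. So $X\notin Z_2$, by Theorem 4.1.

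## References

[AK] J. F. Aarnes, R. V. Kadison, Pure states and approximate identities, Proc. Amer. Math. Soc. 21 (1969).

[BL] D. P. Blecher, C. Le Merdy, *Operator Algebras and Their Modules*, Oxford University Press, 2004.

[CI] C.-H. Chu, B. Iochum, The Dunford–Pettis property in $C^*$-algebras, Studia Math. 97 (1990).

[D] K. R. Davidson, *$C^*$-Algebras by Example*, Amer. Math. Soc., 1996.

[FG] M. Filali, J. Galindo, On the extreme non-Arens regularity of Banach algebras, arXiv:1910.14027.

[GS] V. P. Gupta, L. K. Singh, On strong Arens irregularity of projective tensor product of Hilbert–Schmidt space, arXiv:2108.13946.

[H] U. Haagerup, The Grothendieck inequality for bilinear forms on $C^*$-algebras, Adv. Math. 56 (1985).

[Ha] M. Hamana, On linear topological properties of some $C^*$-algebras, Tôhoku Math. J. 29 (1977).

[HW] H. Hofmeier, G. Wittstock, A bicommutant theorem for completely bounded module homomorphisms, Math. Ann. 308 (1997).

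[KR] A. Kumar, V. Rajpal, Arens regularity of projective tensor products, arXiv:1401.1997.

[LU] A. T.-M. Lau, A. Ülger, Some geometric properties on the Fourier and Fourier–Stieltjes algebras of locally compact groups, Arens regularity and related problems, Trans. Amer. Math. Soc. 337 (1993).

[M] B. Magajna, On completely bounded bimodule maps over $W^*$-algebras, Studia Math. 154 (2003).

[N1] M. Neufang, A unified approach to the topological centre problem for certain Banach algebras arising in abstract harmonic analysis, arXiv:math/0201079.

[N2] M. Neufang, Geometry of $C^*$-algebras, and the bidual of their projective tensor product, J. Funct. Anal. 278 (2020); preprint version arXiv:1809.05772.

[R] R. A. Ryan, *Introduction to Tensor Products of Banach Spaces*, Springer, 2002.

[U] A. Ülger, Arens regularity of the algebra $A\hat\otimes B$, Trans. Amer. Math. Soc. 305 (1988).
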